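\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\grt{\mathfrak{t}}
\newcommand\eps{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\im{\operatorname{im}}

\begin{document}

\title[A Hamiltonian $T$-space with involution]
{Cohomology of a Hamiltonian $T$-space with involution: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a $k$-dimensional torus $T$ act on a compact symplectic manifold $M$ with
moment map $\mu$, and let $\theta$ be a symplectic involution which reverses
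the sign of $\mu$. S.~Alesker and M.~Braverman proved that, if $0$ is a regular
value of $\mu$, the graded character of $\theta$ on the cohomology of $M$ is
$(1+t^2)^k$ times its graded character on the cohomology of $\mu^{-1}(0)/T$.
We give a short proof based on Sard's theorem, ordinary Morse--Bott theory and
the Thom isomorphism. It uses neither Kirwan's theory of the function $|\mu|^2$
nor the equivariant formality of $M$.
\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}

A centrally symmetric simple rational polytope of dimension $n$ defines a toric
variety with an involution. R.~Stanley \cite{St} showed that this involution
has trace $\binom ni$ on the cohomology of degree $2i$, and deduced lower
bounds for the face numbers of the polytope. In \cite{AlBr}, S.~Alesker and
M.~Braverman found a symplectic generalization of his formula. For a compact
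Hamiltonian $T$-space $M$ with an involution $\theta$ reversing the moment map
$\mu$, it expresses the traces of $\theta$ on $H^*(M)$ through its traces on
the cohomology of the reduction $M_0=\mu^{-1}(0)/T$, cf.\
Theorem~\ref{T:main}.

Their proof, the only one known to us, rests on three substantial results. The
first is Kirwan's theorem \cite{Ki} that $|\mu|^2$ is minimally degenerate and
equivariantly perfect. The second is the Morse inequalities for such degenerate
functions, for a disconnected group and with local coefficients \cite{BrSi}.
The third is equivariant formality, that is, the degeneration of the spectral
sequence of $M\times_TET\to BT$ \cite{Ki}, which is combined with a computation
of the action of $\theta$ on $H^*(BT)$.

Here we prove the same theorem without these results. The proof consists of two
observations.

First, one can descend from $M$ to $\mu^{-1}(0)$ through a chain of
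submanifolds, each of which divides the preceding one into two halves
interchanged by $\theta$. The halves contribute nothing to the trace. Hence
$\theta$ has the same character on $H_T^*(M)$ as on $H^*(M_0)$.

Second, {\em $M$ is itself a reduction}, namely that of $M\times(S^2)^k$, where
$k=\dim T$ and the spheres are large. So the first observation also computes
the character of $\theta$ on $H^*(M)$, and no separate theory is needed to pass
from equivariant to ordinary cohomology. Each sphere contributes a factor
$1+t^2$, and this is the theorem.

Several ingredients come from earlier work. The statement of
Proposition~\ref{P:red}, and the idea that contributions interchanged by
$\theta$ cancel, are due to Alesker and Braverman. For circle actions, Tolman
and Weitsman \cite[Th.~1]{TW} split the kernel of $H^*_T(M)\to H^*(M_0)$
according to the two halves of $M$. Treating one component of $\mu$ at a time
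is the approach to Kirwan surjectivity of Goldin \cite{Go} and of Guillemin,
Ginzburg and Karshon \cite[App.~G]{GGK}; see also \cite{BaLi}. The three lemmas
of Section~\ref{S:Morse} are a version of that approach and include the Euler
class argument of Atiyah and Bott \cite[Prop.~13.4]{AtBo}. We prove them in
full, but claim no novelty for them. The presentation of $M$ as a reduction is
a trivial case of Lerman's symplectic cutting \cite{Le}. Our contribution is to
carry the character along the chain of hypersurfaces, and to obtain both sides
of the formula from this single computation by means of the spheres.

\subsection*{Contents}
Section~\ref{S:main} states the theorem and derives it from
Propositions~\ref{P:spheres} and~\ref{P:red}. Section~\ref{S:Ex} contains two
illustrations, which are not used in the proof. Section~\ref{S:spheres} treats
the product with spheres, and Section~\ref{S:Morse} the descent to
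$\mu^{-1}(0)$.

%------------------------------------------------------------------
\section{Main theorem}\label{S:main}

\subsection{}
Let the torus $T=(S^1)^k$, with Lie algebra $\grt=\RR^k$, act on a compact
symplectic manifold $(M,\omega)$ of dimension $2n$, with moment map
$\mu=(\mu_1,\dots,\mu_k):M\to\grt^*$. Thus $\mu$ is $T$-invariant, and the
functions $\mu^\xi=\langle\mu,\xi\rangle$, $\xi\in\grt$, satisfy
$d\mu^\xi=\omega(\xi_M,\cdot)$. We call $M$ a {\em Hamiltonian $T$-space with
involution} if it is equipped with a symplectic involution $\theta$ such that
\begin{align}
   \theta(g\cdot m)&=g^{-1}\cdot\theta(m),\qquad g\in T,\ m\in M,
        \label{E:compat}\\
   \mu\circ\theta&=-\mu. \label{E:odd}
\end{align}
When $0$ is a regular value of $\mu$, the torus acts on $\mu^{-1}(0)$ with
finite stabilizers, and $\theta$ descends to the orbifold $M_0=\mu^{-1}(0)/T$.

All cohomology has complex coefficients. The {\em graded character} of a space
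$X$ with an involution $\theta$ is
\[
   \chi(X)\ =\ \sum_i t^i\,\Tr\theta|_{H^i(X)}.
\]

\begin{Thm}[Alesker--Braverman]\label{T:main}
Let $M$ be a Hamiltonian $T$-space with involution for which $0$ is a regular
value of $\mu$. Then
\begin{equation}\label{E:main}
   \chi(M)\ =\ (1+t^2)^k\,\chi(M_0).
\end{equation}
Equivalently, if $h^{i,\pm}$ and $h_0^{i,\pm}$ are the dimensions of the
$\pm1$-eigenspaces of $\theta$ in $H^i(M)$ and $H^i(M_0)$, then
\[
   h^{i,+}-h^{i,-}\ =\ \sum_{j=0}^{\min(k,[i/2])}\binom kj
      \big(h_0^{i-2j,+}-h_0^{i-2j,-}\big),\qquad i=0,1,\dots,2n.
\]
\end{Thm}

\subsection{The equivariant character}\label{SS:eqcoh}
Take $ET=(S^\infty)^k\subset(\CC^\infty)^k$. For a compact $T$-manifold $X$ put
$X_T=X\times_TET$ and $H_T^*(X)=H^*(X_T)$; this space is finite dimensional in
each degree. An involution $\theta$ of $X$ satisfying \eqref{E:compat} acts on
$X_T$ by $[x,e]\mapsto[\theta(x),\bar e]$, where the bar is complex
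conjugation. Set
\[
   \chi_T(X)\ =\ \sum_i t^i\,\Tr\theta|_{H_T^i(X)}.
\]
We use the standard fact that, if all stabilizers are finite, the projection
$X_T\to X/T$ induces an isomorphism in cohomology. It commutes with $\theta$,
so in this case $\chi_T(X)=\chi(X/T)$.

In the next two propositions $M$ is any Hamiltonian $T$-space with involution.

\begin{Prop}\label{P:spheres}
The product $N=M\times(S^2)^k$ can be made into a Hamiltonian $T$-space with
involution in such a way that
\begin{itemize}
\item[(a)] $0$ is a regular value of its moment map, and the reduction $N_0$ is
isomorphic to $M$ as a space with involution;
\item[(b)] $\chi_T(N)=(1+t^2)^k\,\chi_T(M)$.
\end{itemize}
\end{Prop}

\begin{Prop}\label{P:red}
If $0$ is a regular value of $\mu$, then $\chi_T(M)=\chi(M_0)$.
\end{Prop}

\subsection{Proof of the main theorem}
Take $N$ as in Proposition~\ref{P:spheres}, and apply Proposition~\ref{P:red}
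first to $N$ and then to $M$:
\[
   \chi(M)\ =\ \chi(N_0)\ =\ \chi_T(N)\ =\ (1+t^2)^k\,\chi_T(M)
     \ =\ (1+t^2)^k\,\chi(M_0).
\]
\hfill$\square$

\begin{Rem}
The first three equalities hold whether or not $0$ is a regular value of $\mu$.
They recover the identity which is derived in \cite{AlBr} from equivariant
formality.
\end{Rem}

%------------------------------------------------------------------
\section{Examples}\label{S:Ex}

Both examples are taken from \cite[\S3]{AlBr}.

\subsection{Symmetric toric manifolds}
If $M$ in Theorem~\ref{T:main} is a connected toric manifold, then $k=n$ and
$M_0$ is a point. Hence $\chi(M)=(1+t^2)^n$, which is Stanley's formula in the
smooth case.

\subsection{The space $\CC P^3$}
Write the points of $\CC P^3$ as $[v:w]$ with $v,w\in\CC^2$. Let $g\in S^1$ act
by $[v:w]\mapsto[gv:w]$, and let $\theta[v:w]=[w:v]$. The level $\mu^{-1}(0)$
is the hypersurface $|v|=|w|$, whose two sides are interchanged by $\theta$. On
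$M_0=\CC P^1\times\CC P^1$ the involution permutes the factors, so
$\chi(M_0)=1+t^4$. Formula \eqref{E:main} reads
$1+t^2+t^4+t^6=(1+t^2)(1+t^4)$.

%------------------------------------------------------------------
\section{Proof of Proposition~\ref{P:spheres}}\label{S:spheres}

\subsection{The space $N$}
Fix a number $R$ with $R>|\mu_j|$ on $M$ for all $j$, and let
\[
   S^2=\{(z,s)\in\CC\times\RR:\ |z|^2+s^2=R^2\},\qquad
   \theta(z,s)=(\bar z,-s).
\]
Give $S^2$ the area form $d(\arg z)\wedge ds$. The circle acts by rotating $z$,
with moment map $s$. The involution $\theta$ is a rotation by $\pi$, hence
symplectic, and it satisfies \eqref{E:compat} and \eqref{E:odd}.

Let the $j$-th factor of $T$ rotate the $j$-th factor of $(S^2)^k$. With the
diagonal actions of $T$ and $\theta$, the product $N=M\times(S^2)^k$ is a
Hamiltonian $T$-space with involution. Its moment map is
$\nu=(\mu_1+s_1,\dots,\mu_k+s_k)$.

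\subsection{Proof of (a)}
On $\nu^{-1}(0)$ we have $|s_j|=|\mu_j|<R$. Therefore $z_j\ne0$ and $ds_j\ne0$
there, so $0$ is a regular value. A point of $\nu^{-1}(0)$ is given by an
arbitrary $m\in M$ and an arbitrary $g=(z_1/|z_1|,\dots,z_k/|z_k|)\in T$. Thus
$\nu^{-1}(0)=M\times T$, with the diagonal action of $T$ and with
$\theta(m,g)=(\theta(m),g^{-1})$. The map $(m,g)\mapsto g^{-1}\cdot m$
identifies $N_0$ with $M$, and it commutes with $\theta$ by \eqref{E:compat}.
\hfill$\square$

\subsection{Proof of (b)}
We add the spheres one at a time. Let $X=M\times(S^2)^{j-1}$. The projection
$p:(X\times S^2)_T\to X_T$ is an oriented $2$-sphere bundle. The $T$-fixed
point $(0,R)\in S^2$ gives a section, so $p^*$ is injective and the Gysin
sequence breaks into short exact sequences
\[
   0\ \to\ H^i_T(X)\ \xrightarrow{\ p^*\ }\ H^i_T(X\times S^2)\
     \xrightarrow{\ p_*\ }\ H^{i-2}_T(X)\ \to\ 0.
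\]
The involution is a bundle map which preserves the orientation of the fibers,
so it commutes with $p^*$ and $p_*$. Hence
$\chi_T(X\times S^2)=(1+t^2)\,\chi_T(X)$.
\hfill$\square$

%------------------------------------------------------------------
\section{A chain of hypersurfaces and proof of
Proposition~\ref{P:red}}\label{S:Morse}

\subsection{Morse--Bott theory}\label{SS:MB}
We need only the basic theorem of the subject, in its equivariant form
(\cite[\S4]{Wa}, \cite[\S1]{AtBo}). Let $F$ be an invariant continuous function
on a compact $T$-manifold which is smooth and Morse--Bott near $F^{-1}[a,b]$.
Suppose that $a$ and $b$ are regular values with at most one critical value
between them. Then $\{F\le b\}$ equivariantly deformation retracts onto the
union of $\{F\le a\}$ and the negative disc bundles of the critical components
in $F^{-1}[a,b]$, attached along their sphere bundles.

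\medskip
From now on $0$ is a regular value of $\mu$. Recall that $\mu$ is
{\em transversal} to a subspace $V\subset\grt^*$ if $\im d_x\mu+V=\grt^*$ for
all $x\in\mu^{-1}(V)$.

\begin{Lem}\label{L:flag}
There are subspaces $0=V_0\subset V_1\subset\dots\subset V_k=\grt^*$, with
$\dim V_j=j$, such that $\mu$ is transversal to each $V_j$.
\end{Lem}

\begin{proof}
By assumption $\mu$ is transversal to $V_0$. Given $V_{j-1}$, use Sard's
theorem to choose a line $V_j/V_{j-1}$ which is a regular value of the map
\[
   M\setminus\mu^{-1}(V_{j-1})\ \to\ \PP(\grt^*/V_{j-1}),\qquad
   x\mapsto[\mu(x)].
\]
Regularity means that $\im d_x\mu+V_j=\grt^*$ when
$\mu(x)\in V_j\setminus V_{j-1}$. When $\mu(x)\in V_{j-1}$, the same equality
follows from transversality to $V_{j-1}$.
\end{proof}

\subsection{One step of the chain}
Fix $j\in\{1,\dots,k\}$ and put
\[
   X=\mu^{-1}(V_j),\qquad Y=\mu^{-1}(V_{j-1}).
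\]
These are compact manifolds, preserved by $T$ and $\theta$. Choose $\xi\in\grt$
which, as a linear function on $V_j$, has kernel $V_{j-1}$. The $T$-invariant
function $f=\mu^\xi|_X$ satisfies
\[
   f^{-1}(0)=Y,\qquad f\circ\theta=-f.
\]

\begin{Lem}\label{L:Bott}
The function $f$ is Morse--Bott and has no critical points on $Y$. For each
critical component $C$ there is a circle $L\subset T$ which fixes $C$ pointwise
and fixes no non-zero vector in the normal bundle of $C$ in $X$.
\end{Lem}

\begin{proof}
Let $x$ be a critical point of $f$, and let $V_j^\perp\subset\grt$ be the
annihilator of $V_j$. The equations $\mu^\zeta=0$, $\zeta\in V_j^\perp$, cut
out $X$ transversally. So the Lagrange multiplier rule gives
$\eta\in\xi+V_j^\perp$ with $d_x\mu^\eta=0$. Note that $f=\mu^\eta|_X$. The
vector $\eta$ is non-zero and annihilates $\im d_x\mu+V_{j-1}$. Since $\mu$ is
transversal to $V_{j-1}$, it follows that $x\notin Y$.

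Let $K\subset T$ be the closure of $\exp(\RR\eta)$. The critical set of
$\mu^\eta$ on $M$ is the fixed set $M^K$. Hence $x\in X^K$, and the component
$C$ of $X^K$ through $x$ is a submanifold consisting of critical points of $f$.

For $y\in C$ write $T_yM=(T_yM)^K\oplus W$, where $W$ is the sum of the
non-trivial irreducible $K$-submodules. The $K$-invariant map $d_y\mu$ vanishes
on $W$. Therefore $W\subset T_yX$ and
\[
   T_yX\ =\ T_yC\oplus W.
\]
The Hessian of $\mu^\eta$ at $y$ is the symmetric form $\omega(Av,w)$, where
$A$ is the infinitesimal action of $\eta$ on $T_yM$. Its kernel is
$\ker A=(T_yM)^K$, so it is non-degenerate on $W$. As $d_y\mu^\eta=0$, its
restriction to $T_yX$ is the Hessian of $f$. Thus $C$ is a non-degenerate
critical manifold.

Finally, the weights of $K$ on $W$ are non-zero and do not depend on $y\in C$.
Take for $L$ any circle in $K$ on which none of them is trivial.
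\end{proof}

\begin{Lem}\label{L:onto}
The restriction map $H_T^*(X)\to H_T^*(Y)$ is surjective.
\end{Lem}

\begin{proof}
Put $X^c=\{|f|\le c\}$. By Lemma~\ref{L:Bott}, $|f|$ is Morse--Bott on
$X\setminus Y$, and for small $c>0$ the set $X^c$ equivariantly deformation
retracts onto $Y$. For large $c$ we have $X^c=X$. By Subsection~\ref{SS:MB}, it
is enough to show that $H_T^*(X^{c+\eps})\to H_T^*(X^{c-\eps})$ is surjective
for each critical value $c>0$ and small $\eps>0$. By the exact sequence of the
pair, this amounts to the injectivity of
\begin{equation}\label{E:inj}
   H_T^*(X^{c+\eps},X^{c-\eps})\ \to\ H_T^*(X^{c+\eps}).
\end{equation}

Let $C$ run over the critical components of $|f|$ on the level $c$. The circle
$L$ of Lemma~\ref{L:Bott} makes the negative normal bundle of $C$ into a
complex bundle, of rank $r=r(C)$, on which $L$ has positive weights
$w_1,\dots,w_r$. Let $e_C\in H^{2r}_T(C)$ be its equivariant Euler class. By
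Subsection~\ref{SS:MB} and the Thom isomorphism, the left side of \eqref{E:inj}
is $\bigoplus_CH_T^{*-2r}(C)$. The composition of \eqref{E:inj} with the
restriction to $\bigoplus_CH_T^*(C)$ is multiplication by $e_C$ on each
summand. So it suffices to check that $e_C$ is not a zero divisor.

Write $T=L\times T'$. Since $L$ acts trivially on $C$, we have
$H_T^*(C)=H_{T'}^*(C)[u]$, where $u$ is the standard generator of $H^2(BL)$.
Thus
\[
   e_C\ =\ a\,u^r+(\text{terms of lower degree in }u),\qquad
   a\in H^0_{T'}(C)=\CC.
\]
Restricting to the group $L$ and to a point of $C$, we find
$a=w_1\cdots w_r\ne0$. A polynomial whose leading coefficient is invertible is
not a zero divisor.
\end{proof}

\subsection{Proof of Proposition~\ref{P:red}}
By Lemma~\ref{L:onto} we have exact sequences
\[
   0\ \to\ H^i_T(X,Y)\ \to\ H^i_T(X)\ \to\ H^i_T(Y)\ \to\ 0,
\]
whose maps commute with $\theta$. The regular level $Y$ divides $X$ into the
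halves $X_\pm=\{\pm f\ge0\}$, and by excision
\[
   H^i_T(X,Y)\ =\ H^i_T(X_+,Y)\oplus H^i_T(X_-,Y).
\]
Since $f\circ\theta=-f$, the involution interchanges the two summands, so its
trace on $H^i_T(X,Y)$ is zero. Hence $\chi_T(X)=\chi_T(Y)$. Using this for
$j=k,\dots,1$, and then Subsection~\ref{SS:eqcoh}, we obtain
\[
   \chi_T(M)\ =\ \chi_T\big(\mu^{-1}(V_{k-1})\big)\ =\ \cdots\ =\
   \chi_T\big(\mu^{-1}(0)\big)\ =\ \chi(M_0).
\]
\hfill$\square$

%------------------------------------------------------------------
\end{document}
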